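\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\sU{{\mathsf U}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\sZ{{\mathsf Z}}
\def\sP{{\mathsf P}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbf P}}
\def\d{{\mathrm d}}
\def\deq{:=}
\def\eps{\varepsilon}
\def\tpi{\tilde{\pi}}
\def\hU{\widehat{U}}
\def\law{\operatorname{Law}}

\title{A Short Proof of the Coding Theorem\\
for Sequential Empirical Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Shafieepoorfard and Raginsky that identifies the least output entropy needed for sequential empirical coordination with a minimum of mutual information over causal policies. The theorem is proved in its original generality: standard Borel alphabets, an arbitrary state process, and an arbitrary universal Glivenko--Cantelli class. The encoder selects the codeword that minimizes the cost-to-go plus the logarithm of the codeword's index. Its analysis consists of one elementary tail bound and an induction on the time horizon, and uses neither typical sets, information densities, nor channel simulation. The same argument gives a finite-blocklength bound that is uniform in the horizon.
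\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{H}{ow} much must a decision-maker be told about a random state in order to act, statistically, as if it could see that state? Cuff et al.~\cite{cuff} posed this question for finite alphabets under the name of \textit{empirical coordination}. Raginsky \cite{raginsky} carried it over to standard Borel alphabets by testing empirical distributions against a universal Glivenko--Cantelli class. Shafieepoorfard and Raginsky \cite{SR} then treated the sequential problem, in which $N$ independent copies of a state process unfold over $T$ steps and actions must be taken as the states arrive. They showed that, as $N\to\infty$, the least entropy of the actions is a minimum of mutual information over causal policies, in analogy with sequential rate-distortion theory \cite{tatikonda}.

The substantial half of their theorem is achievability. The proof in \cite{SR} draws a random tree of codewords and searches it for a typical path. The probability that the search fails is controlled by truncating conditional information densities, changing measure, applying the law of large numbers to the densities, and solving a recursion over the levels of the tree.

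The shortest alternative that we know of goes through channel simulation. The strong functional representation lemma of Li and El Gamal \cite{sfrl}, which builds on Harsha et al.~\cite{harsha}, reproduces a channel exactly from common randomness and a message whose entropy is close to the mutual information. Atay et al.~\cite{atay} recently applied a conditional form of this lemma at each time step to obtain a general rate--cost bound for control systems. Applying their construction to blocks of $N$ copies, and then fixing the randomness, also yields the achievability result of \cite{SR}. The difficulty now lies inside the representation lemma. Its proofs in \cite{sfrl,li2026,flamich} select a point of a marked Poisson process by means of a likelihood ratio. One must show both that the selected point has exactly the required law and that it can be described cheaply.

In this paper, we show that there is no need to reproduce the law of the actions. It is enough to control one number, the expectation of a cost plus the logarithms of the transmitted indices. For a single step, we list independent random codewords and charge $\log k$ for using the $k$th. A one-line tail bound shows that the cheapest choice costs, on average, at most one nat more than the cost of any given randomized policy plus its mutual information. This holds for \emph{every} bounded cost, so it can be iterated: we code the last step, absorb the result into the cost, and are left with the same problem over a shorter horizon. In particular, the law of the coded past is never compared with the law of the ideal past.

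Several ingredients are borrowed. Minimizing distortion plus description length is the encoding rule of entropy-constrained quantization \cite{ecvq}. Infinite random codebooks, with the logarithm of the index as description length, are standard in variable-rate lossy coding \cite{kz,kpv}. Our selection rule can be viewed as that of \cite{sfrl} with the Poisson arrival times replaced by the integers and the likelihood ratio replaced by a Gibbs weight, and we pass from indices to entropy by a power-law comparison as is done there. Backward induction has a long history in real-time coding \cite{witsenhausen,bmt}. Inequalities like our two lemmas can also be deduced from the Poisson construction. Our contribution is their direct proof, which removes that construction from the argument.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{sec:problem} recalls the coordination problem. Achievability and the converse are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:bounds} gives a finite-blocklength bound with an example. The Appendix proves the two lemmas on which achievability rests.

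\section{Preliminaries and Notations}
\label{sec:prelim}

Every space is standard Borel, and $\cP(\sZ)$ is the set of probability measures on $\sZ$. We write $\langle \nu,f\rangle \deq \int f\,\d\nu$, $[N]\deq\{1,\ldots,N\}$, and $z_{[N]}\deq(z_1,\ldots,z_N)$. The joint law formed from a marginal $\mu$ and a Markov kernel $\nu$ is $\mu\otimes\nu$. Any Markov kernel $\nu$ from $\sZ$ to $\sU$ can be sampled measurably \cite[Lemma~3.22]{kallenberg}: there is a measurable $F:\sZ\times[0,1]\to\sU$ such that, for $W$ uniform on $[0,1]$,
\begin{equation}\label{eq:sampling}
F(z,W)\sim\nu(\cdot|z)\qquad\text{for every } z\in\sZ .
\end{equation}

\subsection{Universal Glivenko--Cantelli classes}

Let $\cF$ be a class of measurable functions $\sZ\to[-1,1]$. It defines the seminorm $\|\nu\|_\cF\deq\sup_{f\in\cF}|\langle\nu,f\rangle|$ on finite signed measures. The empirical measure of $z_{[N]}$ is $\sP_{z_{[N]}}\deq\frac1N\sum_{n\in[N]}\delta_{z_n}$.

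\begin{definition}
The class $\cF$ is \emph{universal Glivenko--Cantelli} (uGC) if $\|\sP_{Z_{[N]}}-P\|_\cF\to0$ almost surely whenever $Z_1,Z_2,\ldots$ are i.i.d.\ with some law $P\in\cP(\sZ)$.
\end{definition}

As is implicit in \cite{SR}, we take these deviations to be measurable functions of the sample.\footnote{Universal measurability suffices. In that case, replace $\psi_N$ in the proof of Theorem~\ref{thm:ach} by a bounded Borel function that dominates it everywhere and equals it almost surely under the i.i.d.\ law used there.} They are at most $2$, so for a uGC class their expectations also tend to zero.

\subsection{Information-theoretic preliminaries}

Logarithms are natural. We use entropy $H$, relative entropy $D$, and mutual information $I$ with their standard properties \cite{gray}, including the chain rule and the formula
\[
I(Y;U|Z)=\E\, D\big(P_{U|Y,Z}\,\big\|\,P_{U|Z}\big).
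\]
We need two instances of the inequality $D\ge0$. First, for probability measures $P,Q$ and a bounded measurable $h$,
\begin{equation}\label{eq:gibbs}
-\log\langle Q,e^{-h}\rangle\le\langle P,h\rangle+D(P\|Q),
\end{equation}
because the right side minus the left is $D(P\|Q')$ with $\d Q'\propto e^{-h}\,\d Q$. Second, for a random positive integer $K$ and any $\eta>0$,
\begin{equation}\label{eq:zipf}
H(K)\le(1+\eta)\,\E\log K+\log(1+1/\eta).
\end{equation}
This follows from $H(K)\le-\E\log q(K)$ with $q(k)\propto k^{-1-\eta}$, since $\sum_{k\ge1}k^{-1-\eta}\le1+1/\eta$.

\section{Problem formulation}
\label{sec:problem}

We recall the setting of \cite{SR}. Fix a state space $\sX$, an action space $\sU$, a horizon $T$, and a uGC class $\cF$ on $\sX\times\sU$. The state process $X_{[T]}$ has an arbitrary law $\mu\in\cP(\sX^T)$, with transition kernels $\mu^{(t)}(\d x_t|x_{[t-1]})$. A \textit{causal policy} (or directed stochastic kernel) $\pi$ is a sequence of Markov kernels $\pi^{(t)}(\d u_t|x_{[t]},u_{[t-1]})$, $t\in[T]$. Together they define the \textit{strategic measure}
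\[
\Pr^\pi_\mu(\d x_{[T]},\d u_{[T]})\deq\bigotimes_{t\in[T]}\mu^{(t)}(\d x_t|x_{[t-1]})\otimes\pi^{(t)}(\d u_t|x_{[t]},u_{[t-1]}).
\]
By successive disintegration, the law of a pair $(X_{[T]},U_{[T]})$ has this form for some causal policy if and only if
\begin{equation}\label{eq:causal}
\law\big(X_t\,\big|\,X_{[t-1]},U_{[t-1]}\big)=\mu^{(t)}(\cdot|X_{[t-1]})\quad\text{a.s.},\qquad t\in[T].
\end{equation}
We write $\mu_t\otimes\pi_t$ for the law of $(X_t,U_t)$ under $\Pr^\pi_\mu$, and $I_{\mu,\pi}$ for mutual information under $\Pr^\pi_\mu$.

The sender observes an array $X_{[T],[N]}=(X_{t,n})$ one row at a time. Its columns $X_{[T],n}$, $n\in[N]$, are i.i.d.\ with law $\mu$.

\begin{definition}
A \emph{sequential $N$-code} $\gamma$ consists of measurable maps $\gamma_t:(\sX^N)^t\to\sU^N$, $t\in[T]$, each with countable range. Its actions are $\hU_{t,[N]}\deq\gamma_t(X_{[t],[N]})$.
\end{definition}

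Fix a target policy $\pi$. For $\Delta\ge0$, let $\Gamma^N_{\mu,\pi}(\Delta)$ be the set of sequential $N$-codes for which
\begin{equation}\label{eq:criterion}
\frac1T\sum_{t\in[T]}\E\big\|\sP_{X_{t,[N]},\hU_{t,[N]}}-\mu_t\otimes\pi_t\big\|_\cF\le\Delta,
\end{equation}
where the empirical measure is that of the $N$ pairs $(X_{t,n},\hU_{t,n})$. The operational quantity of interest is the least normalized output entropy,
\[
\widehat R_{T,N}(\Delta)\deq\inf_{\gamma\in\Gamma^N_{\mu,\pi}(\Delta)}\frac{H(\hU_{[T],[N]})}{NT}.
\]

\section{Main results}
\label{sec:main}

Let $\Pi_{\mu,\pi}(\Delta)$ be the set of causal policies $\tpi$ with
\begin{equation}\label{eq:feasible}
\frac1T\sum_{t\in[T]}\|\mu_t\otimes\tpi_t-\mu_t\otimes\pi_t\|_\cF\le\Delta,
\end{equation}
and define
\[
R_T(\Delta)\deq\inf_{\tpi\in\Pi_{\mu,\pi}(\Delta)}\frac{I_{\mu,\tpi}(X_{[T]};U_{[T]})}{T}.
\]
The next two statements are Theorems~1 and~2 of \cite{SR}.

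\begin{theorem}[Achievability]\label{thm:ach}
If $R_T(\Delta)<\infty$ and $\eps>0$, then for all sufficiently large $N$,
\[
\widehat R_{T,N}(\Delta+\eps)\le R_T(\Delta)+\eps .
\]
\end{theorem}

\begin{proof}
Choose $\tpi\in\Pi_{\mu,\pi}(\Delta)$ with
\[
r\deq\frac1T I_{\mu,\tpi}(X_{[T]};U_{[T]})<R_T(\Delta)+\eps,
\]
and let $(X_{[T],n},U_{[T],n})$, $n\in[N]$, be i.i.d.\ with law $\Pr^{\tpi}_\mu$. We drop the subscripts on full $T\times N$ arrays. With each row regarded as a single state or action, the law of $(X,U)$ is a strategic measure over the alphabets $\sX^N$ and $\sU^N$, and $I(X;U)=NTr$. Put
\[
\psi_N(x,u)\deq\frac1T\sum_{t\in[T]}\big\|\sP_{x_{t,[N]},u_{t,[N]}}-\mu_t\otimes\tpi_t\big\|_\cF .
\]
Since $\cF$ is uGC, $\E\psi_N(X,U)\to0$.

Let $\lambda\deq(r+1)/\eps$, and apply Lemma~\ref{lem:seq} of the Appendix to $(X,U)$ with the cost $c=\lambda NT\psi_N$. It gives a sequential $N$-code whose actions $\hU$ are determined by positive integer indices $K_1,\ldots,K_T$, with
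\begin{equation}\label{eq:lagrange}
\lambda\,\E\psi_N(X,\hU)+\frac1{NT}\sum_{t\in[T]}\E\log K_t\;\le\; b_N\deq r+\lambda\,\E\psi_N(X,U)+\frac1N .
\end{equation}
Both terms on the left are nonnegative, so each is at most $b_N$, and $b_N\to r$.

The first term gives $\E\psi_N(X,\hU)\le b_N/\lambda\le\eps$ for large $N$. By \eqref{eq:feasible} and the triangle inequality, the code then belongs to $\Gamma^N_{\mu,\pi}(\Delta+\eps)$. The second term, together with \eqref{eq:zipf} for $\eta=1/N$, gives
\begin{equation}\label{eq:rate}
\frac{H(\hU)}{NT}\le\frac1{NT}\sum_{t\in[T]}H(K_t)\le\Big(1+\frac1N\Big)b_N+\frac{\log(N+1)}N .
\end{equation}
The right side tends to $r<R_T(\Delta)+\eps$.
\end{proof}

\begin{theorem}[Converse]\label{thm:conv}
For all $N$, $T$ and $\Delta$, we have $\widehat R_{T,N}(\Delta)\ge R_T(\Delta)$.
\end{theorem}

\begin{proof}
This is the usual random-coordinate argument, as in \cite{raginsky,SR}. Take a code in $\Gamma^N_{\mu,\pi}(\Delta)$, with state and action arrays $X$ and $\hU$. Let $J$ be uniform on $[N]$ and independent of $X$, and put $(X'_t,U'_t)\deq(X_{t,J},\hU_{t,J})$.

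Given $(J,X_{[t-1],[N]})$, the state $X'_t$ has law $\mu^{(t)}(\cdot|X'_{[t-1]})$. These conditioning variables determine $(X'_{[t-1]},U'_{[t-1]})$, so \eqref{eq:causal} holds for $(X'_{[T]},U'_{[T]})$. This pair therefore has law $\Pr^{\tpi}_\mu$ for some causal policy $\tpi$.

For each $f\in\cF$ we have $\langle\mu_t\otimes\tpi_t,f\rangle=\E\langle\sP_{X_{t,[N]},\hU_{t,[N]}},f\rangle$. Hence
\[
\|\mu_t\otimes\tpi_t-\mu_t\otimes\pi_t\|_\cF\le\E\big\|\sP_{X_{t,[N]},\hU_{t,[N]}}-\mu_t\otimes\pi_t\big\|_\cF ,
\]
and \eqref{eq:criterion} gives $\tpi\in\Pi_{\mu,\pi}(\Delta)$. Finally,
\begin{align*}
H(\hU)\ge I(X;\hU)&\overset{\rm(a)}{\ge}\sum_{n\in[N]}I(X_{[T],n};\hU_{[T],n})
=N\,I(X'_{[T]};U'_{[T]}|J)\\
&\overset{\rm(b)}{=}N\,I(X'_{[T]};U'_{[T]},J)\ge N\,I(X'_{[T]};U'_{[T]})\ge NT\,R_T(\Delta).
\end{align*}
Both marked steps use the chain rule: (a) with the independence of the columns of $X$, and (b) with the independence of $X'_{[T]}$ and $J$.
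\end{proof}

\section{Examples and bounds}
\label{sec:bounds}

Inequalities \eqref{eq:lagrange} and \eqref{eq:rate} hold for every $N$ and every $\lambda>0$. A rate of convergence for $\cF$ therefore gives an explicit form of Theorem~\ref{thm:ach}, which depends on $T$, $\mu$ and $\pi$ only through $R_T(\Delta)$.

\begin{theorem}\label{thm:finite}
Let $R\deq R_T(\Delta)<\infty$. Suppose that $N\ge1$ and $a\ge0$ satisfy $\Pr\big[\|\sP_{Z_{[N]}}-P\|_\cF>a\big]\le N^{-2}$ for i.i.d.\ samples from every $P\in\cP(\sX\times\sU)$. Then
\[
\widehat R_{T,N}\Big(\Delta+a+\frac{2(R+3)}N\Big)\le R+\frac{R+6+\log(N+1)}N .
\]
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:ach}, choose $r<R+1/N$ and $\lambda=N$. Replace $\psi_N$ by $\chi_N$, the fraction of times $t$ at which the deviation in the definition of $\psi_N$ exceeds $a$. Then $\E\chi_N(X,U)\le N^{-2}$, so $b_N\le R+3/N\le R+3$. Since $\psi_N\le a+2\chi_N$, inequality \eqref{eq:lagrange} gives $\E\psi_N(X,\hU)\le a+2(R+3)/N$. The entropy bound follows from \eqref{eq:rate}.
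\end{proof}

For example, the Kolmogorov--Smirnov criterion considered in \cite{SR} takes $\cF$ to be the indicators of the sublevel sets of a fixed measurable function $\sX\times\sU\to\mathbb R$. For this class, the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{massart} states that $\Pr[\|\sP_{Z_{[N]}}-P\|_\cF>a]\le2e^{-2Na^2}$ for all $P$ and all $a>0$. Thus Theorem~\ref{thm:finite} applies with $a=\sqrt{\log(2N)/N}$.

\appendices
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}

\section{Technical lemmas for the proof of Theorem~\ref{thm:ach}}

Lemma~\ref{lem:seq} replaces a randomized causal policy by a deterministic code on a finite tree, in which $K_t$ is the branch taken at time $t$. It follows by induction from the one-step statement in Lemma~\ref{lem:one}. Neither lemma involves a blocklength.

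\begin{lemma}\label{lem:seq}
Let $(X_{[T]},U_{[T]})$ have law $\Pr^{\tpi}_\mu$ for a causal policy $\tpi$ over arbitrary standard Borel alphabets, and let $c(x_{[T]},u_{[T]})$ be bounded and measurable. Then there are indices $K_t$ and actions $\hU_t$, $t\in[T]$, such that $K_t$ is a bounded, measurable, positive integer-valued function of $X_{[t]}$, the action $\hU_t$ is a function of $K_{[t]}$, and
\begin{equation}\label{eq:seq}
\E\Big[c(X_{[T]},\hU_{[T]})+\sum_{t\in[T]}\log K_t\Big]\le\E\,c(X_{[T]},U_{[T]})+I(X_{[T]};U_{[T]})+T .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $T$. For $T=0$, both sides equal the constant $c$. For $T\ge1$, apply Lemma~\ref{lem:one} below with $(Y,Z,U)=(X_{[T]},U_{[T-1]},U_T)$ and $h=c$. It gives measurable maps $v_k$ such that the bounded function
\[
\phi(x_{[T]},u_{[T-1]})\deq\min_{k\ge1}\Big\{c\big(x_{[T]},u_{[T-1]},v_k(u_{[T-1]})\big)+\log k\Big\}
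\]
satisfies
\begin{equation}\label{eq:last}
\E\,\phi(X_{[T]},U_{[T-1]})\le\E\,c(X_{[T]},U_{[T]})+I(X_{[T]};U_T|U_{[T-1]})+1 .
\end{equation}
Define the cost-to-go
\[
c'(x_{[T-1]},u_{[T-1]})\deq\int\phi(x_{[T]},u_{[T-1]})\,\mu^{(T)}(\d x_T|x_{[T-1]}),
\]
and take $K_{[T-1]}$ and $\hU_{[T-1]}$ from the induction hypothesis for $c'$. Let $K_T$ be the least $k$ attaining the minimum in $\phi(X_{[T]},\hU_{[T-1]})$, and put $\hU_T\deq v_{K_T}(\hU_{[T-1]})$. Comparison with $k=1$ shows that $\log K_T\le2\|c\|_\infty$, so $K_T$ and $\hU_T$ have the required form. Moreover,
\begin{align*}
\E\Big[c(X_{[T]},\hU_{[T]})+\sum_{t\in[T]}\log K_t\Big]
&\overset{\rm(a)}{=}\E\Big[c'(X_{[T-1]},\hU_{[T-1]})+\sum_{t\in[T-1]}\log K_t\Big]\\
&\overset{\rm(b)}{\le}\E\,c'(X_{[T-1]},U_{[T-1]})+I(X_{[T-1]};U_{[T-1]})+T-1\\
&\overset{\rm(c)}{\le}\E\,\phi(X_{[T]},U_{[T-1]})+I(X_{[T]};U_{[T-1]})+T-1\\
&\overset{\rm(d)}{\le}\E\,c(X_{[T]},U_{[T]})+I(X_{[T]};U_{[T]})+T,
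\end{align*}
where:
\begin{itemize}
\item (a) holds by the choice of $K_T$ and because $\hU_{[T-1]}$ is a function of $X_{[T-1]}$;
\item (b) is the induction hypothesis;
\item (c) uses \eqref{eq:causal} at time $T$ and the monotonicity of mutual information;
\item (d) is \eqref{eq:last} together with the chain rule. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:one}
Let $(Y,Z,U)$ be a random element of $\sY\times\sZ\times\sU$, and let $h$ be a bounded measurable function on this space. Then there are measurable maps $v_1,v_2,\ldots:\sZ\to\sU$ such that
\begin{equation}\label{eq:one}
\E\min_{k\ge1}\big\{h(Y,Z,v_k(Z))+\log k\big\}\le\E\,h(Y,Z,U)+I(Y;U|Z)+1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is bounded, every minimum of this form is attained and lies in $[-\|h\|_\infty,\|h\|_\infty]$. Let $\nu(\cdot|z)$ be the conditional law of $U$ given $Z=z$, take $F$ as in \eqref{eq:sampling}, and let $W_1,W_2,\ldots$ be i.i.d.\ uniform on $[0,1]$. Fix $(y,z)$ and set
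\[
G_k\deq e^{-h(y,z,F(z,W_k))},\qquad
m\deq\E G_1=\int e^{-h(y,z,u)}\,\nu(\d u|z),\qquad
S\deq\min_{k\ge1}\frac{k}{G_k}.
\]
The $G_k$ are i.i.d., so for every $s\ge0$,
\[
\Pr[S>s]=\prod_{k\ge1}\big(1-\Pr[sG_1\ge k]\big)
\le\exp\Big(-\sum_{k\ge1}\Pr[sG_1\ge k]\Big)
=e^{-\E\lfloor sG_1\rfloor}\le e^{1-sm}.
\]
Integrating over $s$ gives $\E S\le e/m$. By Jensen's inequality and then \eqref{eq:gibbs},
\begin{align*}
\E\min_{k\ge1}\big\{h(y,z,F(z,W_k))+\log k\big\}&=\E\log S\le1-\log m\\
&\le1+\big\langle P_{U|Y=y,Z=z},\,h(y,z,\cdot)\big\rangle+D\big(P_{U|Y=y,Z=z}\,\big\|\,\nu(\cdot|z)\big).
\end{align*}
Now integrate $(y,z)$ against the law of $(Y,Z)$. The last line becomes the right side of \eqref{eq:one}. By Fubini's theorem, \eqref{eq:one} therefore holds on average over the random maps $v_k=F(\cdot,W_k)$, and hence for at least one realization of $W_1,W_2,\ldots$.
\end{proof}

\begin{thebibliography}{99}

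\bibitem{cuff}
P.~W. Cuff, H.~H. Permuter, and T.~M. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{raginsky}
M.~Raginsky, ``Empirical processes, typical sequences, and coordinated actions in standard Borel spaces,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

\bibitem{SR}
E.~Shafieepoorfard and M.~Raginsky, ``Sequential empirical coordination under an output entropy constraint,'' arXiv:1710.10255, 2017.

\bibitem{tatikonda}
S.~Tatikonda, ``Control under communication constraints,'' Ph.D. dissertation, MIT, 2000.

\bibitem{sfrl}
C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{harsha}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.

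\bibitem{atay}
E.~U. Atay, V.~Chandrasekaran, and V.~Kostina, ``Rate-cost tradeoffs in nonlinear control,'' arXiv:2604.20369, 2026.

\bibitem{li2026}
C.~T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397, 2026.

\bibitem{flamich}
G.~Flamich, S.~Hill, F.~Alajaji, and T.~Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279, 2026.

\bibitem{ecvq}
P.~A. Chou, T.~Lookabaugh, and R.~M. Gray, ``Entropy-constrained vector quantization,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, no.~1, 1989.

\bibitem{kz}
I.~Kontoyiannis and J.~Zhang, ``Arbitrary source models and Bayesian codebooks in rate-distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~8, 2002.

\bibitem{kpv}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, 2015.

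\bibitem{witsenhausen}
H.~S. Witsenhausen, ``On the structure of real-time source coders,'' \emph{Bell Syst. Tech. J.}, vol.~58, no.~6, 1979.

\bibitem{bmt}
V.~S. Borkar, S.~K. Mitter, and S.~Tatikonda, ``Optimal sequential vector quantization of Markov sources,'' \emph{SIAM J. Control Optim.}, vol.~40, no.~1, 2001.

\bibitem{kallenberg}
O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd~ed. Springer, 2002.

\bibitem{gray}
R.~M. Gray, \emph{Entropy and Information Theory}, 2nd~ed. Springer, 2011.

\bibitem{massart}
P.~Massart, ``The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality,'' \emph{Ann. Probab.}, vol.~18, no.~3, 1990.

\end{thebibliography}

\end{document}
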